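\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tB}{\tilde B}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp cohomology vanishing for cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam and Speyer proved that the mixed Hodge groups $H^{k,(s,s)}$ of an acyclic cluster variety of really full rank vanish for $s<\frac23k$. We extend this theorem to all sink-recurrent quivers. Such a quiver has a height $h$, equal to $1$ in the acyclic case, and the groups vanish for $s<\frac{h+1}{2h+1}k$. The constant is optimal for every $h$. For general locally acyclic quivers, we show that even $H^{2s,(s,s)}$ can be nonzero. In the acyclic case we sharpen the bound of Lam and Speyer, and confirm their expectation that the extremal groups are spanned by products of edge classes.
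\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $Q$ be a quiver on $n$ vertices without loops or $2$-cycles, and let $B$ be its skew-symmetric adjacency matrix. Appending $m$ integer rows to $B$ gives a matrix $\tB$ and a complex cluster variety $\cA$ of dimension $d=n+m$. The variety has \emph{really full rank} if the rows of $\tB$ generate $\ZZ^n$. For the varieties in this paper, $H^k(\cA):=H^k(\cA,\CC)$ is the direct sum of its mixed Hodge pieces $H^{k,(s,s)}(\cA)$, where $k/2\le s\le k\le d$.

Lam and Speyer \cite[Theorem 1.3]{LS2} showed that if $Q$ is acyclic and $\cA$ has really full rank, then $H^{k,(s,s)}(\cA)\ne0$ forces $s\ge\max(\frac23k,2k-d)$. Equivalently,
\begin{equation}\label{eq:LS}
k-s\le\min(2s-k,\ d-k).
\end{equation}
They also found that \eqref{eq:LS} fails for the cluster type of ${\rm Gr}(5,11)$. Grassmannians, and braid varieties in general, belong to the larger class of sink-recurrent cluster varieties \cite{GLSBS,GLSB}. For this class, again in really full rank, Hlavinka \cite[Theorem 5.5]{Hla} proved that the Chow groups of positive codimension vanish. She deduced that $H^{2s,(s,s)}(\cA)=0$ for $s>0$ and that $\dim H^d(\cA)=1$.

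\subsection{Main results}
We prove a vanishing theorem for sink-recurrent quivers (Theorem~\ref{thm:main}) which contains both \eqref{eq:LS} and, for quivers, these two cohomological results of Hlavinka. Its constant is optimal, and it has no analogue for general locally acyclic quivers (Theorem~\ref{thm:sharp}). For acyclic quivers we add a new inequality to \eqref{eq:LS} (Theorem~\ref{thm:acyclic}) and find generators for the groups with $s=\frac23k$ (Theorem~\ref{thm:edge}).

\subsection{The height of a quiver}
For a set $S$ of vertices, let $Q-S$ be the full subquiver on the remaining vertices, and let $N(S)$ be the set of vertices having a neighbor in $S$. Put $N[v]=N(v)\cup\{v\}$. An \emph{anticlique} is a set of pairwise nonadjacent vertices, and a \emph{sink} is a vertex with no outgoing arrow.

The \emph{sink-recurrent} quivers form the smallest class that is closed under mutation, contains the quivers without arrows, and contains $Q$ whenever it contains $Q-v$ and $Q-N[v]$ for some sink $v$ of $Q$.

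The height counts the rounds of mutation needed in this recursion. A \emph{tail} of $Q$ is a set $F$ of vertices which contains no oriented cycle and has no arrow to its complement. Only the empty quiver has height $0$. For $h\ge1$, a tail $F$ is an \emph{$h$-tail} if
\[
Q-(F\cup N(I))\quad\text{has height at most $h-1$ for every anticlique $I\subseteq F$.}
\]
A quiver has \emph{height at most $h$} if some quiver in its mutation class has an $h$-tail. The height of a cluster variety is that of its quiver.

Height at most $1$ means mutation equivalent to an acyclic quiver. Finite height means sink-recurrent (Lemma~\ref{lem:height}).

\subsection{Cohomology vanishing}
\begin{theorem}\label{thm:main}
Let $h\ge1$, and let $\cA$ be a cluster variety of really full rank and height at most $h$. If $H^{k,(s,s)}(\cA)\ne0$, then
\[
0\le k-s\le h\cdot\min(2s-k,\ d-k)\qquad\text{and}\qquad k-s\le\tfrac12\rank B.
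\]
In particular, $H^{k,(s,s)}(\cA)=0$ for $s<\frac{h+1}{2h+1}k$.
\end{theorem}

The proof, in Section~\ref{sec:supports}, is an induction on a stronger statement about cohomology with supports. It does not use \eqref{eq:LS}.

\subsection{Nonvanishing}
\begin{theorem}\label{thm:sharp}\
\begin{enumerate}
\item Let $h\ge1$ and $0\le k-s\le h(2s-k)$. There is a cluster variety of really full rank and height at most $h$ with $H^{k,(s,s)}\ne0$.
\item For every $s\ge2$ there is a locally acyclic cluster variety $\cA$ with principal coefficients such that $H^{2s,(s,s)}(\cA)\ne0$ and $\dim H^d(\cA)\ge2$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:extremal} and~\ref{sec:locally}. By (1), Theorem~\ref{thm:main} gives exactly the pairs $(k,s)$ that occur in height at most $h$. By (2), neither \cite[Corollary 1.4]{LS2} nor Hlavinka's theorem extends to all locally acyclic quivers.

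For $h\le2$, every triple $(d,k,s)$ allowed by Theorem~\ref{thm:main} occurs (Proposition~\ref{prop:exact}). For $h\ge3$ we do not determine the least dimension in which a given pair $(k,s)$ occurs.

\subsection{The acyclic case}
Let $Q$ be acyclic, with underlying simple graph $\Gamma$. For a graph $\Delta$, let $\nu(\Delta)$ be the largest $j$ such that some induced subgraph of $\Delta$ is a disjoint union of $j$ edges. Define
\[
\tau(\Gamma)=\min_T\ \nu(\Gamma\setminus T),
\]
where $T$ runs over the sets of edges containing no cycle, and $\Gamma\setminus T$ is obtained by deleting those edges. If deleting $j$ vertices turns $\Gamma$ into a forest, then $\tau(\Gamma)\le j$. Hence $\tau(\Gamma)\le\dim H^1(\Gamma)$. Also $\tau(\Gamma)\le\nu(\Gamma)$.

\begin{theorem}\label{thm:acyclic}
Let $Q$ be acyclic and let $\cA$ have really full rank. If $H^{k,(s,s)}(\cA)\neq0$, then
\[
2(k-s)\le\min(2s-k,\ d-k)+\tau(\Gamma).
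\]
In particular, $H^{k,(s,s)}(\cA)=0$ for $s<\frac34k-\frac14\tau(\Gamma)$.
\end{theorem}

Given $d$ and an upper bound on $\tau(\Gamma)$, this inequality and \eqref{eq:LS} describe the possible pairs $(k,s)$ with $s\le k$ exactly (Proposition~\ref{prop:exact}). An exact criterion in terms of $\Gamma$ alone cannot exist, because vanishing can depend on the orientation (Proposition~\ref{prop:orientation}).

Lam and Speyer attach an \emph{edge class} $\epsilon_{ab}\in H^{3,(2,2)}(\cA)$ to each edge $ab$ of $\Gamma$. They state the following as an expectation in \cite[Section 7.4]{LS2}.

\begin{theorem}\label{thm:edge}
Let $Q$ be acyclic and let $\cA$ have really full rank. Then $H^{3j,(2j,2j)}(\cA)$ is spanned by cup products of $j$ edge classes.
\end{theorem}

We prove these two theorems in Section~\ref{sec:acyclic}. The method adapts the use of minimal models by Avramov, Conca and Iyengar \cite{ACI} to bound syzygies of Koszul algebras.

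\section{Sink-recurrent cluster varieties}
\subsection{Cluster algebras}
We follow the conventions of \cite{LS2}: an arrow $i\to j$ means $\tB_{ij}>0$, frozen variables are inverted, and the exchange relations are
\[
x_jx_j'=\prod_ix_i^{[\tB_{ij}]_+}+\prod_ix_i^{[-\tB_{ij}]_+}.
\]
Let $A(Q)$ be the cluster algebra with principal coefficients at $Q$, with frozen variables $y_j$, and let $\cA(Q)$ be its spectrum. Put $x_S=\prod_{i\in S}x_i$. We use three known facts.

\begin{enumerate}
\item[(F1)] A cluster variety with sink-recurrent quiver is locally acyclic, and is smooth if it has full rank. If $Q-S$ is sink-recurrent, then the open set $\{x_S\ne0\}$ is the cluster variety obtained by freezing $S$. See \cite{Mul} and \cite[Section 3]{GLSB}. Freezing preserves really full rank.
\item[(F2)] Two cluster varieties of really full rank with mutation equivalent quivers become isomorphic after multiplication by tori \cite[Proposition 5.11]{LS1}. Also, extra frozen rows appended to the matrix of $\cA(Q)$ only multiply $\cA(Q)$ by a torus. This isomorphism fixes the initial mutable variables and absorbs the extra frozen variables into the $y_j$ \cite[Theorem 3.7]{FZ}.
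\item[(F3)] A sink-recurrent cluster variety of full rank has mixed Tate cohomology, and $H^{k,(s,s)}\cong H^{k+d-2s,(d-s,d-s)}$. See \cite[Theorem 10.1]{GLSBS}, which builds on \cite{LS1}. For odd $d$, apply that theorem after multiplying by $\CC^*$.
\end{enumerate}

\subsection{Mixed Hodge structure}
It is convenient to replace $(k,s)$ by
\[
c=2s-k,\qquad p=k-s.
\]
For a closed subset $Z$ of a smooth variety $X$, put
\[
H_Z^{[c,p]}(X)=\gr^W_{2(c+p)}H_Z^{c+2p}(X),
\]
where $H_Z^*(X)=H^*(X,X\setminus Z)$. We omit $Z$ when $Z=X$. In the mixed Tate case, $H^{[c,p]}(X)\cong H^{k,(s,s)}(X)$. The symmetry in (F3) fixes $p$ and exchanges $c$ with $d-k$.

We refer to \cite{PS} for the following standard properties. The group $H^k_Z(X)$ has weights at least $k$, by duality with the compactly supported cohomology of $Z$. Thus $H^{[c,p]}_Z(X)=0$ for $c<0$. For a regular function $g$ with zero set $V(g)$ and complement $X_g$, there is an exact sequence
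\begin{equation}\label{eq:local}
H_Z^{[c+1,p-1]}(X)\to H_Z^{[c+1,p-1]}(X_g)\to H^{[c,p]}_{Z\cap V(g)}(X)\to H_Z^{[c,p]}(X).
\end{equation}
For a smooth divisor $D$ there is the Gysin sequence
\begin{equation}\label{eq:gysin}
H_Z^{[c+1,p-1]}(X\setminus D)\xrightarrow{\Res}H_Z^{[c,p-1]}(D)\to H_Z^{[c,p]}(X)\to H_Z^{[c,p]}(X\setminus D).
\end{equation}
Here $Z$ also denotes its intersection with each subvariety.

Finally, $H^{[c,p]}(X\times\CC^*)=H^{[c,p]}(X)\oplus H^{[c-1,p]}(X)$, and likewise with supports. By (F2), for varieties of really full rank and fixed $p$, the least $c$ with $H^{[c,p]}\ne0$ depends only on the mutation class of $Q$. So does the dimension of that group. We may therefore prove our lower bounds on $c$ using principal coefficients at any seed.

\subsection{Height}
\begin{lemma}\label{lem:height}\
\begin{enumerate}
\item Let $F$ be an $h$-tail of $Q$ and let $v\in F$ be a sink. Then $F\setminus\{v\}$ is an $h$-tail of $Q-v$, and $F\setminus N[v]$ is an $h$-tail of $Q-N[v]$.
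\item A quiver has finite height if and only if it is sink-recurrent.
\item A disjoint union of quivers of height at most $h$ has height at most $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the defining condition on $F$ to the anticliques $I\subseteq F\setminus\{v\}$, and to the anticliques $I\cup\{v\}$ with $I\subseteq F\setminus N[v]$.

Every nonempty tail contains a sink of $Q$. So (1), with induction on $h$ and $|F|$, shows that finite height implies sink-recurrence. Conversely, if $v$ is a sink and both $Q-v$ and $Q-N[v]$ have height at most $h-1$, then $\{v\}$ is an $h$-tail. This proves (2). For (3), take the union of the tails and use induction on $h$.
\end{proof}

\section{Cohomology with supports}\label{sec:supports}
\subsection{Removing a sink}\label{sec:sink}
Let $v$ be a sink of $Q$ such that $Q-v$ and $Q-N[v]$ are sink-recurrent. The decomposition of a cluster variety at such a sink appears in \cite{GLSB,Hla}. We need it in coordinates. Put
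\[
\cA=\cA(Q),\qquad D=V(x_v),\qquad \cA^\circ=\cA\setminus D,\qquad Y=\cA(Q-v),\qquad f=\prod_ux_u^{B_{uv}}.
\]
By (F1) and (F2), we have $\cA^\circ\cong Y\times(\CC^*)^2$. The torus has coordinates $x_v,y_v$, and the projection $\pi:\cA^\circ\to Y$ satisfies
\[
\pi^*x_u=x_u,\qquad \pi^*y_u=y_ux_v^{B_{vu}}.
\]
The exchange relation at $v$ is $x_vx_v'=1+y_vf$, so $D\subset\cA_f$. Freezing $N(v)$ isolates $v$, and solving for $y_v$ gives
\[
\cA_f\cong Y_f\times\Sigma,\qquad \Sigma=\{(x_v,x_v')\in\AA^2:x_vx_v'\ne1\}.
\]
This isomorphism preserves $x_u$ and $y_u$ for $u\neq v$. In particular $D\cong Y_f\times\AA^1$ is smooth. The variety $Y_f$ is the product of $\cA(Q-N[v])$ with a torus.

In the next lemma, $Z$ denotes the common zero set, in each of these varieties, of a fixed list of monomials in the $x_u$ with $u\ne v$.

\begin{lemma}\label{lem:sink}
The kernel of $H_Z^{[c,p]}(\cA)\to H_Z^{[c,p]}(\cA^\circ)$ is a subquotient of $H^{[c-1,p]}_{Z\cap V(f)}(Y)$.
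\end{lemma}
\begin{proof}
By \eqref{eq:gysin}, this kernel is the cokernel of the residue map into $H_Z^{[c,p-1]}(D)=H_Z^{[c,p-1]}(Y_f)$. We claim that, for $\beta\in H_Z^{[c,p-1]}(Y)$,
\[
\Res(\pi^*\beta\cup\dlog x_v)=\pm\beta|_{Y_f}.
\]
The residue can be computed on the slice $\{x_v'=0\}\cong Y_f\times\AA^1$, which meets $D$ transversally in $Y_f\times\{0\}$. On $Y_f\times\CC^*$, the K\"unneth formula gives $\pi^*\beta=\beta_0+\beta_1\cup\dlog x_v$ with $\beta_0,\beta_1\in H^*_Z(Y_f)$. Setting $x_v=1$ shows that $\beta_0=\beta|_{Y_f}$. Multiplication by $\dlog x_v$ kills the second term, and the claim follows.

Our kernel is thus a quotient of the cokernel of $H_Z^{[c,p-1]}(Y)\to H_Z^{[c,p-1]}(Y_f)$. By \eqref{eq:local}, that cokernel embeds in $H^{[c-1,p]}_{Z\cap V(f)}(Y)$.
\end{proof}

\subsection{Vanishing of mixed Hodge numbers}
Lemma~\ref{lem:sink} lowers $c$ by one and adds one equation to the support. It takes over the role played in \cite{LS2} by the filtration of the Gysin complex. The following statement keeps track of the number of equations.

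\begin{proposition}\label{prop:supports}
Let $h\ge1$ and let $F,S_1,\dots,S_r$ be sets of vertices of $Q$. For $J\subseteq\{1,\dots,r\}$ put $S_J=\bigcup_{j\in J}S_j$, and assume that
\begin{equation}\label{eq:hyp}
F\setminus S_J\ \text{ is an $h$-tail of }\ Q-S_J\quad\text{for every }J.
\end{equation}
Let $Z=\{x_{S_1}=\dots=x_{S_r}=0\}$. If $H_Z^{[c,p]}(\cA(Q))\ne0$, then $p\le h(c+r)$.
\end{proposition}
\begin{proof}
We use induction on $h$, and for fixed $h$ on $|F|$.

Suppose that $F=\emptyset$. Each $U_J=\{x_{S_J}\ne0\}$ is then a cluster variety of really full rank and height at most $h-1$. Applying \eqref{eq:local} to the $r$ equations in turn, we find a set $J$, of size $j$ say, with $H^{[c+j,p-j]}(U_J)\ne0$. Therefore $p-j\le(h-1)(c+j)$. For $h>1$ this is the case $r=0$ of the inductive hypothesis, and for $h=1$ it holds because $U_J$ is a point. Since $c\ge0$, we get
\[
p\le(h-1)c+hj\le h(c+r).
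\]

Now suppose that $F\ne\emptyset$, and choose a sink $v\in F$. By Lemma~\ref{lem:height}, Section~\ref{sec:sink} applies to $v$. There are three cases.

\emph{Case 1: $H_Z^{[c,p]}(\cA^\circ)\ne0$.} Let $Z'\subseteq Y$ be defined by the sets $S_j\setminus\{v\}$. Then $Z\cap\cA^\circ=Z'\times(\CC^*)^2$, so $H^{[c',p]}_{Z'}(Y)\ne0$ for some $c'\le c$. Condition \eqref{eq:hyp} holds for $Q-v$, $F\setminus\{v\}$ and these sets. Indeed, it is unchanged if $v\in S_J$, and otherwise it follows from Lemma~\ref{lem:height}(1) applied to $Q-S_J$. By induction, $p\le h(c'+r)\le h(c+r)$.

\emph{Case 2: $H_Z^{[c,p]}(\cA^\circ)=0$, and no $S_j$ contains $v$.} Lemma~\ref{lem:sink} gives $H^{[c-1,p]}_{Z\cap V(f)}(Y)\ne0$. This support is defined by the $r+1$ sets $S_1,\dots,S_r,N(v)$. They satisfy \eqref{eq:hyp} for $Q-v$ and $F\setminus\{v\}$, by the two assertions of Lemma~\ref{lem:height}(1) applied to each $Q-S_J$. By induction, $p\le h\big((c-1)+(r+1)\big)$.

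\emph{Case 3: $H_Z^{[c,p]}(\cA^\circ)=0$, and some $S_j$ contains $v$.} By \eqref{eq:gysin}, $H_Z^{[c,p-1]}(D)\ne0$. On $D$, the equations involving $x_v$ hold automatically and the $x_u$ with $u\in N(v)$ are units. Hence $H^{[c',p-1]}_{Z'}(\cA(Q-N[v]))\ne0$ for some $c'\le c$, where $Z'$ is defined by the sets $S_j\setminus N(v)$ with $v\notin S_j$. There are at most $r-1$ such sets. They satisfy \eqref{eq:hyp} for $Q-N[v]$ and $F\setminus N[v]$, again by Lemma~\ref{lem:height}(1). By induction $p-1\le h(c+r-1)$, which suffices because $h\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $r=0$ of Proposition~\ref{prop:supports} gives $p\le hc$, and (F3) then gives $p\le h(d-k)$. The inequality $p\ge0$ holds for every variety.

We prove $2p\le\rank B$ by induction on $n$, the case of a torus being clear. The rank is invariant under mutation, so we may work in the setting of Section~\ref{sec:sink}. Suppose that $H^{[c,p]}(\cA)\ne0$. If $H^{[c,p]}(\cA^\circ)\ne0$, apply induction to $Q-v$. Otherwise Lemma~\ref{lem:sink} shows that $V(f)\ne\emptyset$, so $v$ has a neighbor $u$. By \eqref{eq:gysin} and induction, $2(p-1)\le\rank B'$, where $B'$ is the matrix of $Q-N[v]$. Adding the vertices $u$ and $v$ to this subquiver raises the rank by $2$, since the row and column of $v$ then have one nonzero entry each.
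\end{proof}

\section{Extremal classes}\label{sec:extremal}
\subsection{A family of quivers}
An arrow drawn between two sets of vertices will mean one arrow from each element of the first set to each element of the second. Let $P_0$ consist of two isolated vertices, and let $E_0$ be its vertex set. For $h\ge1$, obtain $P_h$ from $P_{h-1}$ by adding vertices $a_h,b_h,z_h$ and arrows
\[
E_{h-1}\to\{a_h,b_h\}\to z_h\to E_{h-1},
\]
and put $E_h=\{z_h\}$. Let $Q_h=P_h-z_h$. Obtain $R_h$ from $P_h$ by adding a vertex $\ell$ and an arrow $z_h\to\ell$. These quivers come from triangulated discs with $h+1$ punctures, though we will not use this.

\begin{lemma}\label{lem:family}
For $h\ge1$, the quivers $P_h$, $Q_h$ and $R_h$ have height at most $h$.
\end{lemma}
\begin{proof}
The quivers $Q_h$, $\mu_{z_h}P_h$ and $\mu_\ell\mu_{z_h}R_h$ are obtained from $P_{h-1}$ by attaching, respectively,
\[
E_{h-1}\to\{a_h,b_h\},\qquad E_{h-1}\to z_h\to\{a_h,b_h\},\qquad E_{h-1}\to z_h\to\ell\to\{a_h,b_h\}.
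\]
For $h=1$ all three are acyclic. For $h>1$ the new vertices form a tail, and the subquivers in the definition of an $h$-tail are $P_{h-1}$ and $Q_{h-1}$.
\end{proof}

\subsection{The groups with $c=1$}
Let $Q$ be sink-recurrent and let $p\ge1$. By Theorem~\ref{thm:main}, $H^{[0,p]}(\cA(Q))=0$. Hence
\[
g_p(Q):=\dim H^{[1,p]}(\cA(Q))
\]
is a mutation invariant, and can be computed with any coefficients of really full rank. For acyclic $Q$ we have $g_1(Q)=\dim H^1(\Gamma)$, by \cite[Section 9.3]{LS2}.

\begin{proposition}\label{prop:extremal}
For $h\ge1$ we have $g_h(P_h)=0$ and $g_h(Q_h)>0$.
\end{proposition}
\begin{proof}
The graph of $\mu_{z_1}P_1$ is a tree and that of $Q_1$ is a $4$-cycle. This settles $h=1$. Let $h\ge2$, assume the result for $h-1$, and write $a=a_h$, $b=b_h$.

For a sink $v$ as in Section~\ref{sec:sink}, the sequence \eqref{eq:gysin} gives
\[
g_h(Q)\le g_h(Q-v)+g_{h-1}(Q-N[v]).
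\]
Remove the sinks $b$ and $a$ of $\mu_{z_h}P_h$ in turn. What remains is a copy of $R_{h-1}$, so
\[
g_h(P_h)\le g_h(R_{h-1})+g_{h-1}(P_{h-1})+g_{h-1}(P_{h-1}\sqcup\{a\}).
\]
The first term vanishes by Theorem~\ref{thm:main} and Lemma~\ref{lem:family}, and the second by induction. The third equals the second by the K\"unneth formula, since the rank bound places all the cohomology of a one-vertex quiver in $p=0$.

Now let $\cA=\cA(Q_h)$, $Y=\cA(P_{h-1})$ and $u=z_{h-1}$. Put $W=\{x_u\ne0\}\subset Y$; this is a cluster variety with quiver $Q_{h-1}$. As in Section~\ref{sec:sink}, $\cA$ has open subsets
\[
\{x_ax_b\ne0\}\cong Y\times(\CC^*)^4,\qquad \{x_u\ne0\}\cong W\times\Sigma\times\Sigma.
\]
The second contains the divisors $D_a=V(x_a)$ and $D_b=V(x_b)$. Exchanging $a$ and $b$ defines an involution $\sigma$ of $\cA$. The projection from the first open set to $Y$ is $\sigma$-invariant, since it pulls $y_u$ back to $y_u/(x_ax_b)$ and fixes the other initial variables.

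By induction there is a nonzero class in $H^{[1,h-1]}(W)$. Let $\beta$ be its pullback to $D_b\cong W\times\Sigma\times\AA^1$. We claim that the Gysin image of $\beta$ in $H^{[1,h]}(\cA)$ is nonzero.

If not, $\beta$ is the residue of a class in $H^{[2,h-1]}(\cA\setminus D_b)$. Let $\omega$ be the restriction of this class to $\{x_ax_b\ne0\}$. Its residue along $D_a\setminus D_b$ is zero. Its residue along $D_b\setminus D_a\cong W\times(\CC^*)^2\times\AA^1$ is the restriction of $\beta$, which is nonzero. However, $H^{[c,h-1]}(Y)=0$ for $c\le1$, by Theorem~\ref{thm:main} and induction. So $\omega$ is pulled back from $Y$, and is $\sigma$-invariant. As $\sigma$ exchanges the two divisors, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
We are given $0\le p\le hc$. Write $p=p_1+\dots+p_c$ with $0\le p_i\le h$. Let $X_i=\cA(Q_{p_i})$ if $p_i>0$, and $X_i=\CC^*$ otherwise. Then $H^{[1,p_i]}(X_i)\ne0$, so $H^{[c,p]}(\prod_iX_i)\ne0$. The product has height at most $h$ by Lemma~\ref{lem:height}(3).
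\end{proof}

\section{Locally acyclic case}\label{sec:locally}
We will glue two cluster varieties with quiver $P_h$ along one with quiver $Q_h$. The work lies in showing that the result is a cluster variety.

\subsection{Comaximal variables}
\begin{lemma}\label{lem:comaximal}
Consider a cluster algebra with quiver $P_h$ and a frozen variable $\theta$ whose only arrows are $\theta\to E_h$. Let $\bar A$ be the subalgebra generated by all mutable and frozen cluster variables and by the inverses of the frozen variables other than $\theta$. Then $\theta$ and $x_{E_h}$ generate the unit ideal of $\bar A$.
\end{lemma}
\begin{proof}
Each $*$ below stands for a monomial in the other frozen variables, which is a unit of $\bar A$. For $h=0$, both vertices have exchange relations $xx'=*\theta+*$, and the claim follows.

Let $h\ge1$. Drop the subscripts from $a_h,b_h,z_h$, and put $f=x_{E_{h-1}}$. Mutate at $a$, then $b$, then $z$. The exchange relations are
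\[
x_ax_a'=*f+*x_z,\qquad x_bx_b'=*f+*x_z,\qquad x_zx_z'=*\theta f+*x_a'x_b'.
\]
In the resulting seed the subquiver $P_{h-1}$ is unchanged. Ignoring the other frozen variables, the remaining arrows are
\[
\theta\to\{a,b\}\to z\to\theta,\qquad z\to E_{h-1}.
\]
Mutating this seed at $a$ gives $x_a'x_a''=*\theta+*x_z'$, and similarly for $b$.

Suppose that a prime ideal of $\bar A$ contains $\theta$ and $x_z$. It then contains $x_a'x_b'$, so we may assume that it contains $x_a'$. The two relations at $a$ show that it contains $f$ and $x_z'$. This contradicts the inductive hypothesis, applied to the subquiver $P_{h-1}$ of the mutated seed with $x_z'$ in the role of $\theta$.
\end{proof}

\subsection{Gluing}
Fix $h\ge1$ and write $z=z_h$. Obtain $P_{h,N}$ from $P_h$ by adding a vertex $w$, arrows $\{a_h,b_h\}\to w\to E_{h-1}$, and $N$ arrows $w\to z$. Deleting either $w$ or $z$ leaves a copy of $P_h$. Deleting both leaves $Q_h$.

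\begin{proposition}\label{prop:glue}
For all large $N$, the variables $x_z$ and $x_w$ generate the unit ideal of $A(P_{h,N})$.
\end{proposition}
\begin{proof}
We first find an identity in $A(P_h)$. The quiver $P_h$ is built by mutating and adding sinks, so it has a reddening sequence \cite{BM}. The cluster at the end of that sequence contains a variable $x^*$ with $g$-vector $-e_z$. By \cite[Corollary 6.3]{FZ},
\[
x_zx^*=F(\hat y),\qquad \hat y_j=y_j\prod_ix_i^{B_{ij}},
\]
where $F$ is the $F$-polynomial of $x^*$.

By \cite[Theorem 5.1 and Sections 3, 9]{DWZ}, the $F$-polynomial of a cluster variable with $g$-vector $g$ is $\sum_e\chi({\rm Gr}_e(M))y^e$, where $M$ is a nilpotent quiver representation whose socle has dimension $[-g_j]_+$ at the vertex $j$. For $x^*$ the socle is simple and supported at $z$, and every nonzero subrepresentation contains it. Thus $F-1$ is divisible by $y_z$. It follows that
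\[
\rho:=(x_zx^*-1)/y_z\in A(P_h)
\]
has a Laurent expansion with no negative power of $y_z$.

Let $\bar A\subset A(P_h)$ be the algebra of Lemma~\ref{lem:comaximal} for $\theta=y_z$. We claim that $\rho\in\bar A$. Certainly $\rho\in\bar A[y_z^{-1}]$. By (F1), $A(P_h)[x_z^{-1}]=A_0[y_z^{\pm1}]$, where $A_0$ is generated by $x_z^{\pm1}$, the $y_j^{\pm1}$ with $j\ne z$, and the cluster variables reached without mutating at $z$. Elements of $A_0$ do not involve $y_z$. Hence $\rho\in A_0[y_z]\subseteq\bar A[x_z^{-1}]$. Since $x_z$ and $y_z$ generate the unit ideal of $\bar A$, the claim follows.

Now let $B$ be the matrix of $P_{h,N}$, and let $\phi$ be the substitution $y_j\mapsto y_jx_w^{B_{wj}}$, fixing the initial mutable variables. By the separation formula \cite[Theorem 3.7]{FZ}, $\phi$ sends each mutable cluster variable $X$ of $A(P_h)$ to $x_w^{\lambda(X)}$ times a cluster variable of $A(P_{h,N})$. Here $\lambda(X)$ is the minimum of $\sum_jB_{wj}e_j$ over the monomials $y^e$ in the $F$-polynomial of $X$.

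Only the entry $B_{wz}=N$ of row $w$ depends on $N$, so each $\lambda(X)$ has a lower bound independent of $N\ge0$. Fix an expression for $\rho$ in the generators of $\bar A$. It yields a constant $C$, independent of $N$, with $x_w^C\phi(\rho)\in A(P_{h,N})$. Moreover $\lambda(x^*)=0$ for large $N$, because $y_z$ divides $F-1$. For large $N$, the identity
\[
x_z\,\phi(x^*)=1+y_zx_w^N\phi(\rho)
\]
therefore puts $1$ in the ideal $(x_z,x_w)$ of $A(P_{h,N})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take $h=s-1$ and $\cA=\cA(P_{h,N})$ with $N$ large. By Proposition~\ref{prop:glue}, the open sets $U=\{x_w\ne0\}$ and $U'=\{x_z\ne0\}$ cover $\cA$. By (F1), they are cluster varieties of really full rank with quiver $P_h$, and $U\cap U'$ has quiver $Q_h$. So $\cA$ is locally acyclic, and its cohomology is mixed Tate by the Mayer--Vietoris sequence.

By Proposition~\ref{prop:extremal}, the group $H^{2s-1,(s,s)}$ vanishes for $U$ and $U'$ but not for $U\cap U'$. The Mayer--Vietoris sequence gives $H^{2s,(s,s)}(\cA)\ne0$. By (F3), the same argument applies to $H^{d-1,(d-s,d-s)}$, and gives $H^{d,(d-s,d-s)}(\cA)\ne0$. Finally, (F3) shows that $H^{d,(d,d)}$ is one-dimensional for each of the three open sets. Hence $H^{d,(d,d)}(\cA)\ne0$ as well.
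\end{proof}

\begin{remark}
The value $s=1$ must be excluded. The group $H^{2,(1,1)}(\cA)$ is spanned by classes of divisors in the complement of a cluster torus, and a locally acyclic cluster variety of really full rank is factorial \cite{CKQ}. Thus $(k,s)=(2,1)$ is the only pair with $s\le k\le2s$ that occurs for no such variety.
\end{remark}

\section{Acyclic case}\label{sec:acyclic}
In this section $Q$ is acyclic and $\cA=\cA(Q)$.

\subsection{The Gysin complex as an algebra}
Take anticommuting variables $\xi_i,\eta_i$ with $(k,s)=(1,1)$ and commuting variables $t_i$ with $(k,s)=(2,1)$. Put $\alpha_i=\eta_i+\sum_jB_{ji}\xi_j$, and let $G$ be the algebra with these generators and the relations
\[
t_i^2=t_i\xi_i=t_i\alpha_i=0,\qquad t_it_j=0\quad\text{for each edge $ij$ of $\Gamma$}.
\]
The derivation $\partial$ with $\partial\xi_i=t_i$ and $\partial\eta_i=\partial t_i=0$ preserves the ideal of relations. We call $s$ the \emph{Hodge degree}, and continue to write $p=k-s$.

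For an anticlique $I$, let $\cO_I\subset\cA$ be the stratum on which exactly the $x_i$ with $i\in I$ vanish. Read $\xi_i$ as $\dlog x_i$ and $\eta_i$ as $\dlog y_i$. By \cite[Section 3.4]{LS2}, we then have $G=\bigoplus_It_IH^*(\cO_I)$, where $t_I=\prod_{i\in I}t_i$, and $\partial$ is the sum of the residue maps. So $G$ is the Gysin complex, up to sign conventions. By \cite[Theorem 1.1]{LS2}, its cohomology in bidegree $(k,s)$ is $H^{k,(s,s)}(\cA)$.

\begin{lemma}\label{lem:low}
Let $T$ be a set of edges of $\Gamma$ containing no cycle. The cohomology of $G$ with $(p,s)=(1,2)$ is spanned by the $t_a\xi_b$, where $ab$ is an edge outside $T$.
\end{lemma}
\begin{proof}
This part of $G$ is spanned by the $t_a\eta_b=\partial(\xi_a\eta_b)$ and the $t_a\xi_b$ with $a\ne b$. We have $t_a\xi_b-t_b\xi_a=\partial(\xi_a\xi_b)$. The elements $\partial(t_a\xi_b)=t_at_b$ vanish for edges and are linearly independent for nonedges. So the edges give a spanning set. The relation $t_a\alpha_a=0$ says that
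\begin{equation}\label{eq:vertex}
\sum_bB_{ba}\,t_a\xi_b=-\partial(\xi_a\eta_a).
\end{equation}
At a leaf $a$ of $T$, this expresses one edge of $T$ through edges outside $T$. Remove that edge from $T$ and repeat.
\end{proof}

For a graph $\Delta$, let $K(\Delta)$ be the algebra generated by the $\xi_i$ and $t_i$ alone, with $\partial\xi_i=t_i$, and with relations $t_i^2=t_i\xi_i=0$ and $t_it_j=0$ for edges $ij$ of $\Delta$. This is the usual model of a moment-angle complex \cite{BP}. It is the direct sum of subcomplexes $K_X$ indexed by sets $X$ of vertices. The complex $K_X$ has basis $t_I\xi_{X\setminus I}$, where $I\subseteq X$ is an anticlique, and this element has $(p,s)=(|I|,|X|)$. Thus $K_X$ computes the reduced cohomology $\widetilde H^{p-1}$ of the independence complex of $X$.

\begin{lemma}\label{lem:K}
The cohomology of $K(\Delta)$ lies in the range $3p-s\le\nu(\Delta)$.
\end{lemma}
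\begin{proof}
We use the standard deletion and link induction on $X$. Suppose that some $v\in X$ has at least two neighbors in $X$. The terms divisible by $t_v$ form a shifted copy of $K_{X\setminus N[v]}$, and the quotient is a shifted copy of $K_{X\setminus\{v\}}$. The shifts change $3p-s$ by $3-|N[v]\cap X|\le0$ and by $-1$, so induction applies.

Otherwise $X$ induces a disjoint union of vertices and edges, and $K_X$ is the corresponding tensor product. A vertex gives an exact complex, and an edge has cohomology only at $(p,s)=(1,2)$. There are at most $\nu(\Delta)$ edges.
\end{proof}

\subsection{Free models}
By a \emph{weighted algebra} we mean a commutative differential graded $\CC$-algebra with a second grading $M=\bigoplus_{s\ge0}M_s$ preserved by $\partial$, such that $M_0=\CC$ and each $M_s$ is finite dimensional. Write $\Lambda V$ for the free graded-commutative algebra on $V$.

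Every morphism $M\to M'$ of weighted algebras extends to a quasi-isomorphism
\begin{equation}\label{eq:model}
M\otimes\Lambda W\to M',\qquad \partial W_s\subseteq M\otimes\Lambda W_{<s}.
\end{equation}
To construct it, take $W_s$, for $s=1,2,\dots$ in turn, to be the cohomology in Hodge degree $s$ of the cone of $M\otimes\Lambda W_{<s}\to M'$.

\begin{lemma}\label{lem:koszul}
Let $M$ be $G$ or $K(\Delta)$, and let $(\Lambda V,\partial)\to M$ be a quasi-isomorphism of weighted algebras. Let $\partial_0:V\to V$ be the linear part of $\partial$. Then $H(V,\partial_0)$ lies in the range $p\le1$.
\end{lemma}
\begin{proof}
Use $\xi_i,\alpha_i,t_i$ as the generators of $G$. In both cases $M$ is then a quotient of a free graded-commutative algebra by quadratic monomials. Forgetting $\partial$, such an algebra is Koszul \cite{Fro}. This means that the homology of its bar construction in Hodge degree $s$ is a subspace of $M_1^{\otimes s}$, placed in bar degree $s$. Elements of $M_1$ have $k\le2$, so this subspace has total cohomological degree at most $2s-s=s$. Restoring $\partial$ by a spectral sequence, we find that $\Tor^M(\CC,\CC)$ lies in the range $p\le0$.

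We compute the same Tor over $\Lambda V$. Let $\bar V$ be a copy of $V$ with $k$ lowered by one. Define derivations $\delta$ and $\mathcal D$ of $\Lambda V\otimes\Lambda\bar V$ by
\[
\delta v=\bar v,\qquad\delta\bar v=0,\qquad \mathcal Dv=\partial v,\qquad \mathcal D\bar v=sv-\delta\partial v\qquad(v\in V_s).
\]
Checking on generators shows that $\mathcal D\delta+\delta\mathcal D$ is multiplication by the Hodge degree, and then that $\mathcal D^2=0$. So we have a semifree resolution of $\CC$ over $\Lambda V$. Tensoring it with $\CC$ gives $\Lambda\bar V$, with differential $\bar v\mapsto-\overline{\partial_0v}$. Hence $H(V,\partial_0)$, with $p$ lowered by one, is a summand of $\Tor^M(\CC,\CC)$.
\end{proof}

\subsection{Vanishing of mixed Hodge numbers}
\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Let $T$ be a set of edges containing no cycle, and put $\Delta=\Gamma\setminus T$. Since $2p-c=3p-s$, it suffices by (F2) and (F3) to show that $H(G)$ lies in the range $3p-s\le\nu(\Delta)$.

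There is a natural morphism $K(\Delta)\to G$. Apply \eqref{eq:model} to $\CC\to K(\Delta)$, and then to the resulting composite $\Lambda U\to G$. We get quasi-isomorphisms
\[
\Lambda U\to K(\Delta),\qquad \Lambda U\otimes\Lambda W\to G,
\]
with $\partial_0U=0$ and $\partial_0W\subseteq U$. By Lemma~\ref{lem:koszul}, $U$ lies in the range $p\le1$. A nonzero element of $W$ with $p\ge2$ would therefore be killed by $\partial_0$ without being in its image. By Lemma~\ref{lem:koszul} again, $W$ lies in the range $p\le1$.

We claim that $W$ has no nonzero element with $p=1$ and $s\le2$. In Hodge degree $1$, the complex $K(\Delta)$ is exact and $H(G)$ is spanned by the $\eta_i$. So $U_1=0$, and $W_1$ has $p=0$. Now let $w\in W_2$ have $p=1$. In Hodge degree $2$ the model is $U_2\oplus W_2\oplus\Lambda^2W_1$, which has nothing with $p=2$. Thus $\partial w=0$. By Lemma~\ref{lem:low}, $w-u$ is a coboundary for some $u\in U_2$. All coboundaries of Hodge degree $2$ lie in $U_2\oplus\Lambda^2W_1$, so $w=0$. This proves the claim.

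Consequently every monomial of $\Lambda W$ satisfies $3p-s\le0$. Filter $\Lambda U\otimes\Lambda W$ by the Hodge degree of the factor in $\Lambda W$, and then by decreasing length of that factor. This filtration is finite in each Hodge degree. Its successive quotients are sums of copies of the complex $\Lambda U$, shifted by the bidegrees of monomials of $\Lambda W$. Lemma~\ref{lem:K} now gives the required bound.
\end{proof}

\subsection{Products of edge classes}
\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By Theorem~\ref{thm:main}, torus factors do not change the groups with $c=p$. The isomorphisms in (F2) multiply cluster variables by units, which does not change the edge classes. So we may keep principal coefficients.

In the model just constructed, every generator has $2p\le s$. Equality holds only for the elements of $U$ with $(p,s)=(1,2)$, and these are cocycles. By Lemma~\ref{lem:low}, the cohomology of $G$ with $(p,s)=(j,2j)$ is therefore spanned by the products
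\[
t_{a_1}\xi_{b_1}\cdots t_{a_j}\xi_{b_j},
\]
where each $a_ib_i$ is an edge. Such a product is zero unless the $a_i$ are distinct and form an anticlique $I$.

It remains to compare this product with the cup product. By \cite[Section 5.5]{LS2}, the class $\epsilon_{ab}$ is, up to a nonzero scalar, the Gysin image of $\dlog x_b$ from $V(x_a)$. The divisors $V(x_{a_i})$ meet transversally \cite[Section 5.3]{LS2}. So $\epsilon_{a_1b_1}\cdots\epsilon_{a_jb_j}$ is a nonzero multiple of the Gysin image of $\bigwedge_i\dlog x_{b_i}$ from their intersection. In the spectral sequence of the stratification, this Gysin image is represented by the restriction of that form to $\cO_I$. Up to sign, this is the product displayed above.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Dimension six}
Start with the path $1\to2\to3\to4$, with arrow multiplicities $1,2,1$. Mutate at $2$, then $3$, then $2$. The positive entries of the new matrix are
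\[
B_{13}=4,\qquad B_{14}=2,\qquad B_{43}=1,\qquad B_{21}=3,\qquad B_{32}=2.
\]
Add a vertex $5$ and an arrow $2\to5$, and call the result $Q$. The quiver $Q-5$ is mutation equivalent to a path, and $Q-N[5]$ is an acyclic triangle. So $Q$ has height at most $2$.

Apply \eqref{eq:gysin} at the sink $5$. We have $H^{[2,1]}(\cA^\circ)=0$ by \cite[Theorem 5.1(4)]{LS2}, while $H^{[1,1]}(D)=\CC$. Hence $g_2(Q)>0$. The matrix of $Q-5$ has determinant $1$, so a single frozen variable attached to vertex $5$ gives really full rank. We obtain a variety of dimension $6$ with $H^{5,(3,3)}\ne0$. It violates \eqref{eq:LS}; the example given in \cite{LS2} has dimension $20$.

\subsection{Products}
\begin{proposition}\label{prop:exact}
Let $d,k,s$ be integers, and put $p=k-s$ and $e=\min(2s-k,d-k)$. In each case below there is a $d$-dimensional cluster variety of really full rank, of the stated kind, with $H^{k,(s,s)}\ne0$.
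\begin{enumerate}
\item Of height at most $2$, if $0\le p\le2e$.
\item Acyclic with $\tau(\Gamma)\le\tau$, if $\tau\ge0$ is an integer, $0\le p\le e$ and $2p\le e+\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
Record a class by the triple $(2s-k,\ d-k,\ p)$, which is additive under products. The variety $\CC^*$ gives $(1,0,0)$ and $(0,1,0)$. The preceding example gives $(1,1,2)$. With single arrows, an acyclic triangle has really full rank with one frozen variable, and a star with three leaves has really full rank with two. By \cite[Sections 9.3 and 9.4]{LS2}, they give $(1,1,1)$ and $(2,2,1)$.

For (1), take $\lfloor p/2\rfloor$ copies of the six-dimensional example, and one triangle if $p$ is odd. For (2), take $j=\min(p,\tau)$ triangles and $p-j$ stars; then $\tau(\Gamma)\le j$. The first two coordinates of the product class equal $\lceil p/2\rceil$ in (1) and $2p-j$ in (2). These are at most $e$, and factors $\CC^*$ make up the difference.
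\end{proof}

\subsection{The doubled pentagon}
Let $\Gamma$ have vertices $i,i'$ for $i\in\ZZ/5$, with all four edges between $\{i,i'\}$ and $\{i+1,(i+1)'\}$. Define acyclic quivers $Q$ and $Q'$ with single arrows by directing the edges forwards in the respective orders
\[
1,1',2,2',3,3',4,4',5,5'\qquad\text{and}\qquad 2,1,1',2',3,3',4,4',5,5'.
\]

\begin{proposition}\label{prop:orientation}
We have $H^{7,(5,5)}(\cA(Q))\ne0$ and $H^{7,(5,5)}(\cA(Q'))=0$.
\end{proposition}
\begin{proof}
The independence complex of the pentagon $C_5$ is a circle, so $K(C_5)$ has cohomology at $(p,s)=(2,5)$. For $Q$, rows $i$ and $i'$ of $B$ agree. The assignment $\xi_{i'}\mapsto-\xi_i$, $t_{i'}\mapsto-t_i$, with every $\eta$ sent to zero, therefore kills every $\alpha$. It defines a left inverse to $K(C_5)\to G$. This proves the first assertion.

Now consider $Q'$. If a set $X$ contains both $i$ and $i'$, deleting $i'$ does not change the homotopy type of its independence complex, because the link of $i'$ is a cone. Proper induced subgraphs of $C_5$ have independence complexes with $\widetilde H^1=0$. So for $|X|\le5$, a nonzero $\widetilde H^1$ requires $X=\{v_1,\dots,v_5\}$ with $v_i\in\{i,i'\}$. By \cite[Theorem 1.2 and Section 7.2]{LS2}, the cohomology of $G$ at $(p,s)=(2,5)$ is then spanned by the cocycles
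\[
t_{v_1}\xi_{v_2}\,\xi_{v_3}t_{v_4}\xi_{v_5}.
\]
Fix $v_1,v_3,v_4,v_5$, and let $\omega,\omega'$ be the classes with $v_2=2,2'$.

Multiply \eqref{eq:vertex}, for $a=v_1$, by the cocycle $\xi_{v_3}t_{v_4}\xi_{v_5}$. The term $b=v_5$ vanishes. The other term with $b\in\{5,5'\}$ is already a coboundary in $K(\Gamma)$, by the previous paragraph. Since $B_{2v_1}=-B_{2'v_1}$, we get $\omega=\omega'$.

Reflect the pentagon and repeat the argument with $a=v_3$. The reflected cocycles represent the same nonzero multiple of $\omega$ and of $\omega'$, because exchanging $2$ and $2'$ is an automorphism of $K(\Gamma)$. This time $B_{2v_3}=B_{2'v_3}$, so $\omega=-\omega'$. Both classes are therefore zero.
\end{proof}

\end{document}
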